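\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Ricci-flat metrics with Aloff--Wallach principal orbits]{Cohomogeneity one Ricci-flat metrics with generic Aloff--Wallach spaces as principal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chi found a one-parameter family of complete $\spin(7)$ metrics, ending in an asymptotically conical one, on each of the three orbifolds with a generic Aloff--Wallach space $N_{k,l}$ as principal orbit and $\CP$ as singular orbit. We drop the holonomy assumption and classify the complete invariant Ricci-flat metrics of Euclidean volume growth on these orbifolds. Up to scale there are exactly four: Chi's three and a new one with holonomy $SO(8)$. Each of the two $\spin(7)$ cones over $N_{k,l}$ is the asymptotic cone of exactly two of them. We also extend each of Chi's families to a two-parameter family of complete Ricci-flat metrics, and we determine all asymptotic geometries that occur on each orbifold.
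\end{abstract}
\maketitle

\section{Introduction}
Many complete Ricci-flat metrics of cohomogeneity one, such as those of Bryant and Salamon \cite{BS}, solve a first order system that forces special holonomy. The full second order system is harder to control. B\"ohm \cite{Bohm} constructed large classes of solutions, and Chi \cite{Chi19} showed that the $G_2$ metric on $\Lambda^2_-\CP$ deforms to Ricci-flat metrics with generic holonomy. Here we study the second order system in dimension eight.

Let $k>l>0$ be coprime, so that $N_{k,l}=SU(3)/U(1)_{k,l}$ is a generic Aloff--Wallach space. It is a circle bundle over $SU(3)/T^2$, and it fibers over $\CP$ in three ways. Coning off the fibers gives $\R^4/\mathbb Z_n$-bundles $M^n_{k,l}$ over $\CP$, which we write as
$$M_1=M_{k,l}^{k+l},\qquad M_2=M_{k,l}^{l},\qquad M_3=M_{k,l}^{k}.$$
Up to scale, $N_{k,l}$ has exactly two invariant Einstein metrics \cite{KV}. Their cones $C^+$ and $C^-$ are $\spin(7)$ cones of opposite chirality.

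Reidegeld \cite{Rei} solved the local problem at the singular orbit. Lehmann \cite{Leh} treated the global $\spin(7)$ problem for the exceptional space $N_{1,0}$. For generic $N_{k,l}$, Chi \cite[Theorem 1.1]{Chi25}, extending \cite{Chi22}, obtained on each $M_i$ a one-parameter family of asymptotically locally conical (ALC) $\spin(7)$ metrics with an asymptotically conical (AC) endpoint. The endpoints on $M_2$ and $M_3$ are asymptotic to $C^-$, and the one on $M_1$ is asymptotic to $C^+$. Gauge theory on these metrics was recently developed in \cite{CSF}. These works leave open whether $C^+$ also takes part in a geometric transition, and whether an invariant AC Ricci-flat metric on $M_i$ must have special holonomy. We answer both questions. Metrics are counted up to scaling and equivariant diffeomorphism.

\begin{theorem}\label{thm1}
For coprime $k>l>0$, the orbifolds $M_1,M_2,M_3$ carry altogether exactly four complete $SU(3)$-invariant Ricci-flat metrics with Euclidean volume growth. All four are AC, with asymptotic cones as follows.
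$$
\begin{array}{c|c|c|c}
 & M_{k,l}^{k+l} & M_{k,l}^{l} & M_{k,l}^{k}\\ \hline
C^+ & \text{one }\spin(7)\text{ metric} & \text{one metric with holonomy }SO(8) & \text{none}\\
C^- & \text{none} & \text{one }\spin(7)\text{ metric} & \text{one }\spin(7)\text{ metric}
\end{array}
$$
\end{theorem}

Thus $C^+$ has a geometric transition too, but one of its sides has generic holonomy. Taking $l=1$ gives infinitely many smooth $8$-manifolds with two AC Ricci-flat metrics that differ in both asymptotic cone and holonomy.

The flag manifold $SU(3)/T^2$ has four invariant Einstein metrics up to scale: the nearly K\"ahler metric $K_0$, and the K\"ahler--Einstein metrics $K_1,K_2,K_3$. In $K_j$ the largest summand is the one that collapses in $M_j$. An end is \emph{ALC of type $K_j$} if its circle fiber has a finite positive limiting length and its base is asymptotic to the cone over $K_j$. Chi's ALC metrics have type $K_0$. The invariant Ricci-flat metrics near the singular orbit of $M_i$ form a family $\gamma^i_{c,s}$ with $(c,s)\in\R^2$, in which $c=0$ is the $\spin(7)$ family.

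\begin{theorem}\label{thm2}
For each $i$ and each $c\in\R$ there is $s_i(c)\in\R$ such that $\gamma^i_{c,s}$ is complete for $s\le s_i(c)$ and ALC of type $K_0$ for $s<s_i(c)$. For $c=0$ the endpoint $s=s_i(0)$ is AC. For $c\ne0$ the metrics have holonomy $SO(8)$, and the endpoint is ALC of type $K_1$, $K_2$ or $K_3$, except for at most one value of $c$ on $M_2$.

Every complete invariant Ricci-flat metric on $M_i$ is AC or ALC, and the ends that occur are exactly
$$M_1:\ K_0,K_2,K_3,C^+;\qquad M_2:\ K_0,K_1,K_2,K_3,C^+,C^-;\qquad M_3:\ K_0,K_1,K_2,C^-.$$
\end{theorem}

The case $c=0$ is Chi's theorem. For $c\neq0$ we do not determine whether completeness fails for every $s>s_i(c)$.

The quantities that measure the failure of the $\spin(7)$ equations satisfy a linear system, as Chi observed \cite[Proposition 2.2]{Chi22}. Our starting point is that, suitably normalized, they satisfy scalar Riccati equations that can be compared with one another. The new metric is obtained from Wa\.zewski's principle \cite{Har}. Its uniqueness comes from a convexity property of a reduced Hamiltonian; see \cite{DW} for the Hamiltonian view of first order subsystems. We also use B\"ohm's Lyapunov function \cite{Bohm} and the comparison principle for cooperative systems \cite{Smith}.

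Section \ref{sec2} sets up the equations, and Section \ref{sec3} treats the singular orbit and the possible ends. Section \ref{sec4} constructs the invariant sets behind the rigidity of Chi's metrics. Theorem \ref{thm1} is completed in Section \ref{sec5}, and Theorem \ref{thm2} is proved in Section \ref{sec6}.

\section{The Ricci-flat cohomogeneity one system}\label{sec2}
Throughout, $\{i,j,m\}=\{1,2,3\}$, sums run over $1,2,3$, and
$$p=(p_1,p_2,p_3)=(-k-l,\ l,\ k).$$
Thus $p_1<p_2<p_3$ and $\sum p_j=0$. The isotropy representation of $N_{k,l}$ consists of three inequivalent planes and a line, so an invariant metric $dt^2+g_t$ is diagonal. We write its components, called $(a,b,c,f)$ in \cite{Chi25}, as $(a_1,a_2,a_3,2(k^2+kl+l^2)f)$. Put
$$L_j=\frac{\dot a_j}{a_j},\quad L_4=\frac{\dot f}{f},\quad Z_j=\frac{a_j}{a_ia_m},\quad Y_j=\frac{p_jf}{a_j^2},\quad v=(a_1a_2a_3)^2f.$$
Let $L$ be the shape operator and $H=\dot v/v$ its trace. The Ricci-flat equations \cite[Section 2]{Chi25} are
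\begin{equation}\label{RF}
\dot L_a+HL_a=r_a\quad(1\le a\le4),\qquad H^2-|L|^2=2\textstyle\sum r_j+r_4,
\end{equation}
where $r_j=6Z_iZ_m+Z_j^2-Z_i^2-Z_m^2-2Y_j^2$ and $r_4=2\sum Y_j^2$.

They imply $\dot H=-|L|^2\le -H^2/7$, and $H$ is strictly decreasing since $r_4>0$. While $H\geq0$, the integral of $|L|^2$ is bounded, so the solution continues. Once $H<0$, it blows up in finite time. Hence forward completeness means that $H$ stays positive, and incompleteness is an open condition. \emph{We consider solutions only while $H>0$.} The scale-invariant function $F=Hv^{1/7}$ satisfies
\begin{equation}\label{F}
\dot F=-v^{1/7}\,|L-\tfrac17H\,\mathrm{Id}|^2 .
\end{equation}
In \emph{Chi's coordinates} $(L_a/H,Z_j/H,fH)$, with time $d\eta=H\,dt$, the system is polynomial on a six-dimensional phase space. We use these coordinates only for degenerate limits.

Our main coordinates are the following. Put $h=a_1a_2a_3f$ and $\omega=\sqrt h/(a_1a_2a_3)$, and let $'$ denote $\omega^{-1}d/dt$. Define
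$$z_j=\frac{a_j^2}{\sqrt h},\qquad \Sigma=\sum z_j,\qquad T=(\log h)',\qquad y_j=\Big(\log\frac h{a_j}\Big)'.$$
Then $Z_j=\omega z_j$, $Y_j=\omega p_j/z_j$, $L_4=\omega(\sum y_j-2T)$ and $H=\omega(4T-\sum y_j)$. Since $v\omega=h^{3/2}$, any function $u$ satisfies $\ddot u+H\dot u=\omega^2(u''+\frac32Tu')$. So $z_j'=(\frac32T-2y_j)z_j$, and \eqref{RF} becomes
\begin{gather}
y_j'+\tfrac32Ty_j=6\Sigma z_j-8z_j^2+2p_j^2/z_j^2,\qquad T'+\tfrac32T^2=3\Sigma^2-4\textstyle\sum z_j^2,\notag\\
3T^2-\textstyle\sum y_j^2=U:=3\Sigma^2-4\sum z_j^2-\sum p_j^2/z_j^2.\label{U}
\end{gather}
Now set
$$\mu_j=z_j(y_j-2z_j),\qquad \tau=T-\Sigma,\qquad e_j=(p_j^2-\mu_j^2)/z_j^2.$$
Substitution gives
\begin{gather}
z_j'=\tfrac32Tz_j-4z_j^2-2\mu_j,\qquad \mu_j'=2(p_j^2-\mu_j^2)/z_j-6\tau z_j^2,\label{sys}\\
3\tau(T+\Sigma)=4\textstyle\sum\mu_j-\sum e_j,\label{con}\\
\tau'=-\tfrac32(T+2\Sigma)\tau+2\textstyle\sum\mu_j=-\tfrac32\Sigma\tau+\tfrac12\sum e_j.\label{tau}
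\end{gather}
We will always have $T>0$. Then \eqref{con} determines $T$, and \eqref{sys} is an autonomous system for $(z,\mu)$. We may also use $\rho=\frac14\log h$ as time. The two $\spin(7)$ systems of \cite{Chi25} are the invariant sets $\mu=\mp p$, on which $\tau=0$.

For a constant $q$ put $\nu_j[q]=(\mu_j+q)/z_j^2$. By \eqref{sys}, the function $\nu=\nu_j[q]$ satisfies the Riccati equation
\begin{equation}\label{ric}
\nu'=2z_j\nu(\nu+4)-3T\nu-6\tau+2(p_j^2-q^2)/z_j^3.
\end{equation}
Write $\nu_j^\pm=\nu_j[\pm p_j]$. The $\spin(7)$ conditions are $\nu^\pm=0$. We have $e_j=-z_j^2\nu_j^+\nu_j^-$, and since $\sum p_j=0$, equation \eqref{con} reads
\begin{equation}\label{con2}
3\tau(T+\Sigma)=\textstyle\sum z_j^2(4+\nu_j^\mp)\nu_j^\pm .
\end{equation}
We call a vector \emph{mixed} if it has a positive entry and a negative entry. Finally, put
$$\beta_j=|p_j|f/a_j,\qquad \beta=\max_j\beta_j.$$
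These are functions of $z$, because $|p_j|/z_j=\beta_j\sqrt{z_iz_m}$.

\section{Local existence and critical points}\label{sec3}
\subsection{The singular orbit}
Fix $i$ and let $n=|p_i|$. By the theorem of Eschenburg and Wang \cite{EW}, in the orbifold form used in \cite[Sections 3 and 7]{Rei}, the invariant Ricci-flat metrics near the singular orbit of $M_i$ are given by convergent power series. Here $a_j,a_m$ are even, $a_i,f$ are odd, and
$$a_j(0)=\alpha^{-1/2},\quad \dot a_i(0)=1,\quad a_j/a_m=1+bt^2+O(t^4),\quad \beta_i=1+st^2+O(t^4).$$
The parameters $\alpha>0$ and $b,s\in\R$ are free, and they determine the metric.

In Chi's coordinates these solutions lie on the three-dimensional unstable manifold of a critical point. The linearization on that manifold is $\frac23\mathrm{Id}$, and the other eigenvalues are $-\frac23,-\frac43,-\frac43$. So the integral curves are analytic functions of $(\alpha,b,s)t^2$ near $0$, also for $\alpha=0$. For $\alpha=b=0$ they solve the Taub--NUT equations
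\begin{equation}\label{TN}
\dot a_i=2-\beta_i,\qquad a_i\dot\beta_i=2\beta_i(\beta_i-1),\qquad H=(4-\beta_i)/a_i.
\end{equation}
Here $\beta_i$ decreases from $1$ to $0$ if $s<0$, and increases from $1$ to $4$ if $s>0$.

Scale so that $\alpha=1$. Then $\omega(0)=n^{-1/2}$ and
$$z_j,z_m,y_i=\sqrt n/t+O(t),\qquad T,y_j,y_m=2\sqrt n/t+O(t),\qquad z_i=\sqrt n\,t+O(t^3).$$
So $\mu$ is even and analytic with $\mu_i(0)=n$, and $\tau$ is odd. The equation for $\mu_j'$ forces $\tau=\tau_0t^3+O(t^5)$, and then \eqref{tau} gives $\sum\mu_j(0)=0$. Let $\varepsilon=+$ for $i=1$ and $\varepsilon=-$ for $i=2,3$, so that $\varepsilon p_i=-n$. We define $c$ by
\begin{equation}\label{c}
\mu(0)+\varepsilon p=(0,c,-c),\quad(c,0,-c),\quad(-c,c,0)\qquad\text{for } i=1,2,3.
\end{equation}
The leading terms of \eqref{sys} and \eqref{ric} give
\begin{equation}\label{exp}
b=\frac{\mu_m(0)-\mu_j(0)}{6n},\quad \nu_j[q]=\frac{\mu_j(0)+q}{n}\,t^2+O(t^4),\quad \nu_i^\varepsilon=-\frac{3\tau_0}{5\sqrt n}\,t^4+O(t^6).
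\end{equation}
Hence $(c,s)\in\R^2$ parametrizes the solutions up to scale. This defines $\gamma^i_{c,s}$. Reidegeld's $\spin(7)$ family, in which $s$ is free, is $c=0$. If $c$ is bounded and $s\to\pm\infty$, then after rescaling $\gamma^i_{c,s}$ converges to the solution of \eqref{TN} with $s=\pm1$. Since $\frac d{dt}(vL_4)=vr_4>0$, every $\gamma^i_{c,s}$ has $L_4>0$ and $T=(H+L_4)/2\omega>0$.

\begin{proposition}\label{hol}
If $c\ne0$, the restricted holonomy group of $\gamma^i_{c,s}$ is $SO(8)$.
\end{proposition}
\begin{proof}
The metric is analytic, and the singular orbit is a totally geodesic Fubini--Study $\CP$. Its tangent and normal spaces are irreducible and inequivalent under the connected isotropy group. If the holonomy were reducible, they would be the de Rham factors, and $\CP$ would be Ricci-flat. So the holonomy is irreducible.

If it is not $SO(8)$, Berger's list gives a space of parallel spinors of dimension $1$, $2$ or $3$ on the simply connected principal part. The group $SU(3)$ acts trivially on this space, so there is an invariant parallel $\spin(7)$-structure. For generic $N_{k,l}$ such a structure solves one of the two first order systems \cite{CMS,Rei}. Thus $\mu\equiv\pm p$ and $c=0$.
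\end{proof}

\subsection{The cones}
The cones $C^\pm$ are critical points $P^\pm$ of \eqref{sys}, with $\nu^\pm=0$ at $P^\pm$ \cite[Proposition 3.1]{Chi25}.

\begin{lemma}\label{cone}
We have $z_1<z_2<z_3$ at $P^+$ and $z_1>z_2>z_3$ at $P^-$. In the time $\rho$, the eigenvalues at $P^\pm$ are $\lambda_a$ and $-6-\lambda_a$ for $a=1,2,3$, where
$$\lambda_1<-6<\lambda_2<0<\lambda_3.$$
At $P^+$ we also have $\lambda_2>-3$.
\end{lemma}
\begin{proof}
Put $\zeta_j=4z_j/\Sigma$. By \eqref{sys}, $\pm p_j=\frac{\Sigma^2}{16}\zeta_j(2\zeta_j-3)$. So $\sum\zeta_j=4$ and $\sum\zeta_j^2=6$. It follows that $\zeta_j\in[\frac23,2]$ and
$$\pi_3:=\zeta_1\zeta_2\zeta_3=\zeta_j(\zeta_j^2-4\zeta_j+5)\in[\tfrac{50}{27},2].$$
The difference $\pm(p_j-p_m)$ is a positive multiple of $(\zeta_j-\zeta_m)(5-2\zeta_i)$, which gives the ordering.

In the coordinates $(z,\nu^\pm)$ the linearization is block triangular. At $P^\pm$ we have $z_j(4+\nu_j^\mp)=\frac32\Sigma$. So by \eqref{ric} and \eqref{con2} the $\nu^\pm$-block is
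$$(A\nu)_j=(8\zeta_j-12)\nu_j-\tfrac32\textstyle\sum_m\zeta_m\nu_m.$$
The $z$-block is the linearization of the $\spin(7)$ system
\begin{equation}\label{spin}
dz_j/d\rho=6z_j-8(2z_j^2\mp p_j)/\Sigma,
\end{equation}
and equals $-6-A^{\mathsf T}$. The eigenvalues of $A$ are $8\xi-12$, where $\sum\zeta_j/(\zeta_j-\xi)=\frac{16}3$, and the eigenvectors are $\big((\zeta_j-\xi)^{-1}\big)_j$. The three roots interlace:
\begin{equation}\label{inter}
\xi_1<\zeta_{\min}<\xi_2<\zeta_{\md}<\xi_3<\zeta_{\max}.
\end{equation}
They are the zeros of $\chi(\xi)=16\xi^3-52\xi^2+50\xi-7\pi_3$. We have $\chi(\frac34)=15-7\pi_3>0$ and $\chi(\frac32)=12-7\pi_3<0$, which locates the $\lambda_a$. At $P^+$, the number $8\pi_3-15=\prod(2\zeta_j-3)$ has the sign of $p_1p_2p_3<0$. So $\chi(\frac98)=\frac{423}{32}-7\pi_3>0$ and $\lambda_2>-3$.
\end{proof}

\begin{lemma}\label{approach}
Suppose that an integral curve converges to $P^\pm$ and that $\nu^\pm$ stays mixed. Then $e^{-\lambda_2\rho}\nu^\pm$ converges to a $\lambda_2$-eigenvector of $A$. In particular, the entry of $\nu^\pm$ belonging to the largest $z_j$ eventually lies strictly between the other two. At $P^+$, eventually
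\begin{equation}\label{slow}
\nu_1^+<0<\nu_3^+<\nu_2^+\quad\text{and}\quad\tau>0,
\end{equation}
or else all these inequalities are reversed.
\end{lemma}
\begin{proof}
By \eqref{ric} and \eqref{con2}, $\nu^\pm$ solves a linear system whose matrix tends exponentially to $A$. By Levinson's theorem \cite[Chapter 3]{CL}, $e^{-\lambda_a\rho}\nu^\pm$ tends to a $\lambda_a$-eigenvector for some $a$. We have $a\ne3$ because $\nu^\pm\to0$. We have $a\neq1$ because the entries of that eigenvector all have the same sign. The inequalities follow from \eqref{inter} and \eqref{con2}.
\end{proof}

\subsection{Ends of complete metrics}
In Chi's coordinates the end $K_0$ is a sink; its eigenvalues with respect to $\log t$ are $-1,-1,-1,-4,-4,-5$. So having an end of type $K_0$ is an open condition.

\begin{proposition}\label{ends}
A forward complete solution with Euclidean volume growth converges to $P^+$ or $P^-$, and so is AC. Any other complete $\gamma^i_{c,s}$ is ALC of type $K_0$, $K_1$, $K_2$ or $K_3$.
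\end{proposition}
\begin{proof}
We first show that $Z,Y,L=O(1/t)$. We have $\int_t^\infty|L|^2\le H=O(1/t)$. Suppose that $B_n=t_n|(Z,Y)(t_n)|\to\infty$ for some $t_n\to\infty$. The functions $t_nL(t_nu)$ are bounded in $L^2[1,2]$. So $t_n(Z,Y)(t_nu)/B_n$ subconverges uniformly on $[1,2]$ to a nonzero limit. Multiplying \eqref{RF} by $t_n^2/B_n^2$ and passing to the limit in distributions shows that all $r_a$ vanish on this limit. Then $Y=0$. The identity
\begin{equation}\label{rr}
r_i+r_m=2Z_j(3Z_i+3Z_m-Z_j)-2Y_i^2-2Y_m^2
\end{equation}
shows that the smallest $Z_j$ vanishes, and then $r_i=r_j=0$ gives $Z=0$. This is a contradiction. The bound on $L$ follows from \eqref{RF}.

Hence $t_n(Z,Y,L)(t_nu)$ subconverges on $(0,\infty)$ for any $t_n\to\infty$. We call the limits blow-downs. They form a compact connected set that is invariant under rescaling.

By \eqref{F}, $F$ has a limit, which is positive exactly when the volume growth is Euclidean. In that case every blow-down has $L=u^{-1}\mathrm{Id}$, so $r_a=6/u^2$. Then $Y\neq0$, and all $Z_j>0$ by \eqref{rr}. So the blow-down is the cone over an invariant Einstein metric on $N_{k,l}$. There are only two of these, and connectedness gives convergence.

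Now let $\gamma^i_{c,s}$ be complete with $v=o(t^7)$. The metrics $g_{t'}$ for $t/2\le t'\le2t$ are uniformly equivalent. By Bishop--Gromov comparison for orbifolds \cite{Bor}, the orbit at distance $t$ is covered by a bounded number of balls of radius $t/4$. So $\operatorname{diam}g_t=O(t)$. Projecting to $\CP$ gives $a_{\md}=O(t)$, and then $a_{\max}=Z_{\max}a_{\md}a_{\min}=O(t)$. Also $a_j^{-2}=Z_iZ_m=O(t^{-2})$. Thus $a_j\asymp t$ and $f=o(t)$.

Every blow-down therefore has $Y=0$ and $a_j\asymp u$. On it, $(a_1a_2a_3)^2L_4$ is nonnegative, nonincreasing and $O(u^5)$, so $L_4=0$. The blow-down is thus a Ricci-flat metric on $(0,\infty)\times SU(3)/T^2$. The previous argument, with $H(a_1a_2a_3)^{1/3}$ in place of $F$, shows that it is asymptotic at both ends to cones over Einstein metrics. These cones are again blow-downs.

If the cone over $K_0$ occurs, the solution converges to it, because it is a sink. Otherwise the monotone function has equal values at the two ends, since $K_1,K_2,K_3$ are isometric. Then each blow-down is a cone, and connectedness gives convergence. Finally, $tL_4\to0$ gives $f=O(t^{1/3})$, so $\frac d{dt}(vL_4)=O(t^3)$ and $L_4=O(t^{-2})$. Hence $f$ converges.
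\end{proof}

\begin{lemma}\label{circle}
If $\beta_i=\beta\ge\sqrt2$, then $r_4>r_i$. Consequently $\beta<\sqrt2$ at $P^\pm$ and along every complete metric on $M_1$, $M_2$ or $M_3$.
\end{lemma}
\begin{proof}
Put $S=Z_j+Z_m$. Since $Y_i^2=\beta_i^2Z_jZ_m$,
$$r_4-r_i\ge S^2-Z_i^2+2(Y_j^2+Y_m^2).$$
This is positive if $Z_i\le S$. If $Z_i>S$, then $\sum Y_jZ_j=0$ gives
$$Y_j^2+Y_m^2\ge2Y_jY_m=Z_i(\beta_i^2Z_i-\beta_j^2Z_j-\beta_m^2Z_m)\ge2Z_i(Z_i-S).$$
So $r_4-r_i\ge(Z_i-S)(3Z_i-S)>0$.

At $P^\pm$ we have $r_4=r_i$, so $\beta<\sqrt2$ there. On a complete metric, $\beta$ starts at $1$ and has a limit below $\sqrt2$ by Proposition \ref{ends}. The function $u=\log\beta_i$ satisfies $\ddot u+H\dot u=r_4-r_i$, so $\beta$ cannot attain a maximum $\geq\sqrt2$.
\end{proof}

\section{Invariant sets and rigidity of the $\spin(7)$ metrics}\label{sec4}
In this section all integral curves are among the $\gamma^i_{c,s}$.

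\begin{lemma}\label{mixed}
We have $\nu_j^\pm>-4$ for all $j$. If $c\ne0$, both $\nu^+$ and $\nu^-$ are mixed at all times.
\end{lemma}
\begin{proof}
The first claim holds for small $t$. At $\nu_j^\pm=-4$, equation \eqref{ric} gives the derivative $6(T+\Sigma)>0$, so the claim persists.

For $c\ne0$ and small $t$, the vector $\nu^\varepsilon$ is mixed by \eqref{c}. So is $\nu^{-\varepsilon}$, because $\mu(0)-\varepsilon p$ has sum zero and $i$th entry $2n$. By \eqref{ric}, \eqref{con2} and the first claim, $\nu^\pm$ solves a linear system with negative off-diagonal coefficients. Such a system preserves the closed positive and negative orthants backward in time. Hence $\nu^\pm$ stays mixed.
\end{proof}

\begin{lemma}\label{pair}
Let $q\ge\tilde q$ with $|q|=|p_j|$ and $|\tilde q|\le|p_m|$. On any interval where $\nu_j[q]<0$, the pair of inequalities
$$z_j\ge z_m,\qquad \nu_j[q]\le\nu_m[\tilde q]$$
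is preserved forward in time.
\end{lemma}
\begin{proof}
Write $\nu=\nu_j[q]$, $\tilde\nu=\nu_m[\tilde q]$, $D=z_j-z_m$ and $E=\tilde\nu-\nu$. By \eqref{sys} and \eqref{ric},
\begin{align*}
D'&=\big(\tfrac32T-(4+2\nu)(z_j+z_m)\big)D+2z_m^2E+2(q-\tilde q),\\
E'&=\big(2z_m(\nu+\tilde\nu+4)-3T\big)E-2\nu(\nu+4)D+2(p_m^2-\tilde q^2)/z_m^3.
\end{align*}
Since $-4<\nu<0$, this system is cooperative with nonnegative forcing.
\end{proof}

From now on write $\nu=\nu^+$ and $\tilde\nu_3=\nu_3[p_2]$. Note that $\tilde\nu_3<\nu_3$ and $|p_2|<p_3$. Define
\begin{align*}
\cI_3&=\{z_3\ge z_1,z_2\}\cap\{\nu_3\le\nu_1,\nu_2\},\\
\cI_2&=\{z_2\ge z_1,z_3\}\cap\{\nu_2\le\nu_1,\tilde\nu_3\},\\
\cS&=\{z_1\le z_2\le z_3\}\cap\{\nu_2\le\nu_1\le\nu_3\}.
\end{align*}

\begin{lemma}\label{trap}
A curve with $c\neq0$ that meets $\cI_3$, or meets $\cS\cup\cI_2$, stays in that set and is not AC.
\end{lemma}
\begin{proof}
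The smallest entry of $\nu$ is negative and the largest is positive. For $\cI_3$, apply Lemma \ref{pair} with $j=3$ and $(q,\tilde q)=(p_3,p_m)$ for $m=1,2$. For $\cI_2$, apply it with $j=2$ and $q=p_2$, taking $\tilde q=p_1$ for $m=1$ and $\tilde q=p_2$ for $m=3$. So $\cI_3$ and $\cI_2$ are preserved.

Consider a point of $\cS\setminus\cI_2$. If $z_2=z_3$ there, then $\nu_2>\tilde\nu_3$, so $(z_3-z_2)'=2(\mu_2-\mu_3)>0$. Thus $z_2\le z_3$ persists for a short time. So do $z_1\le z_2$ and $\nu_2\le\nu_1$, by Lemma \ref{pair}. So does $\nu_1\le\nu_3$, because $\nu_3>0$ and
\begin{equation}\label{diff}
(\nu_j-\nu_1)'=\big(2z_1(\nu_1+\nu_j+4)-3T\big)(\nu_j-\nu_1)+2(z_j-z_1)\nu_j(\nu_j+4).
\end{equation}
Hence $\cS\cup\cI_2$ is preserved.

In none of the three sets is $z_1$ the strict maximum, which excludes convergence to $P^-$. Wherever $z_3$ is the strict maximum, $\nu_3$ is the largest or the smallest entry of $\nu$. By Lemma \ref{approach} this excludes convergence to $P^+$.
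\end{proof}

These arguments use only $p_1<p_2<p_3$ and $\sum p_j=0$. They therefore have \emph{mirror images}, obtained by exchanging the indices $1$ and $3$ and changing the sign of $p$. This exchanges $\nu^+$ with $\nu^-$, $P^+$ with $P^-$, and $M_1$ with $M_3$.

\subsection{$M_1$ and $M_3$}
\begin{proposition}\label{M13}
The curve $\gamma^1_{c,s}$ lies in $\cI_3$ if $c>0$, and in $\cS\cup\cI_2$ if $c<0$. The mirror statement holds for $\gamma^3_{c,s}$. In particular, none of these curves is AC.
\end{proposition}
\begin{proof}
For small $t$, the smallest $z_j$ is $z_1$, and $\nu=(0,c,-c)t^2/n+O(t^4)$. Put $d=\mu_2(0)-\mu_3(0)=2c+p_3-p_2$. If $d\ne0$, then by \eqref{exp} both $z_3-z_2$ and $\nu_2-\tilde\nu_3$ have the sign of $d$. So the curve starts in $\cI_3$ if $c>0$, in $\cS$ if $c<0<d$, and in $\cI_2$ if $d<0$. Now apply Lemma \ref{trap}. The case $d=0$ follows by continuity, since $\cS\cup\cI_2$ is closed.
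\end{proof}

\subsection{$M_2$}
Here $\mu(0)=(c-k-l,\ l,\ k-c)$. So $e_1+e_3=2c(2k+l-c)t^2/l+O(t^4)$, and $e_2=O(t^4)$ by \eqref{exp}. Then \eqref{tau} gives
\begin{equation}\label{tau0}
\tau_0=c(2k+l-c)/(6\,l^{3/2}).
\end{equation}
Define
$$\cR=\{\tau>0\}\cap\{\nu_2^-,\nu_3^-<0\}\cap\{\nu_1<\nu_2,\nu_3\}.$$

\begin{proposition}\label{M2}
The curve $\gamma^2_{c,s}$ lies in the mirror image of $\cI_3$ if $c<0$, and in $\cI_3$ if $c\ge2k+l$. If $0<c<2k+l$, it starts in $\cR$, and the following hold up to and including its first exit from $\cR$.
\begin{enumerate}[(i)]
\item Once $z_2\ge z_3$, the inequalities $z_2\ge z_3$ and $\nu_2\le\tilde\nu_3<\nu_3$ hold from then on.
\item An exit point satisfies $\nu_1=\min(\nu_2,\nu_3)$. It lies in $\cI_2$ if $z_2\ge z_3$, and in $\cI_3\cup\cS$ otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
The initial positions follow from \eqref{c}, \eqref{exp} and \eqref{tau0}. The value $c=2k+l$ follows by continuity from $c>2k+l$.

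Let $0<c<2k+l$. While $\tau\geq0$, equation \eqref{ric} keeps $\nu_2^-$ and $\nu_3^-$ strictly negative. At the first time when $z_2=z_3$, we have $0\le(z_2-z_3)'=2(\mu_3-\mu_2)$. Lemma \ref{pair} with $q=\tilde q=-p_2$ shows that $z_2\geq z_3$ and $\nu_2[-p_2]\le\nu_3[-p_2]$ from then on. Adding $2p_2/z_2^2\le2p_2/z_3^2$ gives (i).

Suppose that $\tau=0$ at the exit point. Then $\sum z_j^2(4+\nu_j)\nu_j^-=0$ by \eqref{con2}. Since $\sum z_j^2\nu_j^-=\sum\mu_j$, we get
$$(4+\nu_1)\textstyle\sum\mu_j=z_2^2\nu_2^-(\nu_1-\nu_2)+z_3^2\nu_3^-(\nu_1-\nu_3)>0.$$
The inequality is strict because $\nu$ is mixed. So $\tau'>0$ by \eqref{tau}, a contradiction.

Therefore $\nu_1=\nu_j=\min\nu<0$ at the exit point, for $j=2$ or $j=3$. There $(\nu_j-\nu_1)'\le0$, so $z_j\ge z_1$ by \eqref{diff}. If $z_2\ge z_3$, then (i) gives $j=2$, and the point is in $\cI_2$. Otherwise it is in $\cS$ for $j=2$, and in $\cI_3$ for $j=3$.
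\end{proof}

\subsection{The $\spin(7)$ families}
\begin{lemma}\label{order}
For each $i$, at most one $\gamma^i_{0,s}$ is AC. If $\gamma^i_{0,s}$ is AC, then $\gamma^i_{0,\tilde s}$ is incomplete for all $\tilde s>s$.
\end{lemma}
\begin{proof}
The functions $x_j=a_j^2$ are analytic in $h$, and by \eqref{spin}
$$h\,dx_j/dh=2x_j-(4x_j^2-2\varepsilon p_jh)/(x_1+x_2+x_3).$$
At $h=0$ and $(x_i,x_j,x_m)=(0,1,1)$, the Jacobian of the right side has eigenvalues $2,0,-2$, and the eigenvector for $2$ is $(2,1,1)$. So two solutions first differ by a multiple of $(2,1,1)h^2$. Since $\beta_i=nh/(x_i\sqrt{x_jx_m})$, the inequality $\tilde s>s$ gives $\tilde z<z$ componentwise for small $h$.

The system \eqref{spin} is cooperative on the convex set $\{2z_j^2>\varepsilon p_j\text{ for all }j\}$. This set contains both curves, by Lemma \ref{mixed}. So $\tilde z<z$ at all equal values of $\rho$.

Suppose that $z$ is AC and $\tilde z$ is complete. Then $\tilde z$ is bounded, so it is not ALC. Hence both converge to $P^\varepsilon$. Let $\ell$ be the positive $\lambda_1$-eigenvector of $A$. The logarithmic derivative of $\ell\cdot(z-\tilde z)>0$ tends to $-6-\lambda_1>0$. This contradicts $z-\tilde z\to0$.
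\end{proof}

\section{The AC metric with generic holonomy}\label{sec5}
By Section \ref{sec4}, an AC metric with $c\neq0$ lives on $M_2$ and stays in $\cR$. We show that there is exactly one.

\subsection{Existence}
Let $\cW\subset\cR$ be the open set in $(z,\mu)$-space given by
\begin{equation}\label{W}
\tau>0,\quad|\mu_j|<|p_j|\ \ (j=1,2,3),\quad\beta<\sqrt2,\quad a_{\min}<7(k+l)f,\quad z_{\max}<3z_{\md}.
\end{equation}
In $\overline\cW\cap\{\tau>0\}$ consider the four faces
$$E_2:\ \mu_2=-l,\qquad E_3:\ \mu_3=-k,\qquad E_\uparrow:\ \beta=\sqrt2,\qquad E_\downarrow:\ a_{\min}=7(k+l)f.$$
By \eqref{exp} and \eqref{tau0}, $\gamma^2_{c,s}$ starts in $\cW$ if $0<c<2k$.

\begin{lemma}\label{waz}
\begin{enumerate}[(i)]
\item Where the weak form of \eqref{W} holds, $U>0$ and $H>0$. An integral curve that satisfies it for all later times is AC.
\item An integral curve can leave $\cW$ only through the four faces, and it then leaves $\overline\cW$ at once. Moreover $E_2\cap E_3=E_\uparrow\cap E_\downarrow=\emptyset$.
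\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $p_j^2/z_j^2\le2z_iz_m$, we have
$$U\ge4(z_1z_2+z_2z_3+z_3z_1)-\textstyle\sum z_j^2\geq 4z_{\max}z_{\md}-z_{\max}^2-z_{\md}^2\ge2z_{\md}^2.$$
By \eqref{U}, $\sum y_j<3T$, so $H>\omega T\ge\sum Z_j\ge2/a_{\min}$. Since $f\geq a_{\min}/(7(k+l))$, the function $F$ has a positive lower bound. Now apply Proposition \ref{ends}.

(ii) As $e_j\ge0$, equation \eqref{tau} keeps $\tau>0$. Then \eqref{sys} gives $\mu_j'<0$ wherever $|\mu_j|=|p_j|$. So $\mu_j<|p_j|$ persists, and $E_2,E_3$ are crossed transversally. By \eqref{con}, $\sum\mu_j>0$. This excludes $\mu_1=-k-l$, and it shows that $E_2\cap E_3=\emptyset$.

If $z_j=3z_m\ge3z_i$, then
$$(\log z_j/z_m)'=2(y_m-y_j)\le(-8+2\sqrt6+2\sqrt2)z_m<0.$$
So the last inequality in \eqref{W} persists. At $E_\uparrow$, Lemma \ref{circle} gives immediate exit. If $a_j=a_{\min}\ge7(k+l)f$, then $\beta\le\frac17$. In that case $\tau\geq0$ and the bounds on $\mu$ give
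\begin{equation}\label{down}
(\log a_j/f)'=3T-y_j-\textstyle\sum y_m\ge\Sigma-2z_j-2\beta\Sigma\ge\Sigma/21.
\end{equation}
This proves the claims about $E_\downarrow$.
\end{proof}

Let $\cZ$ be the set of $(c,s)\in(0,2k)\times\R$ for which $\gamma^2_{c,s}$ never leaves $\cW$.

\begin{lemma}\label{Z}
An integral curve that stays in $\cW$ converges to $P^+$ as in \eqref{slow}. For $c\ne0$, the metric $\gamma^2_{c,s}$ is AC if and only if $(c,s)\in\cZ$.
\end{lemma}
\begin{proof}
Consider either a curve that stays in $\cW$, or an AC curve $\gamma^2_{c,s}$ with $c\neq0$. In both cases the curve is AC, it stays in $\cR$, and $\nu^-$ has signs $(+,-,-)$. Lemma \ref{approach} excludes $P^-$ and gives \eqref{slow}.

It remains to show that the second kind of curve stays in $\cW$. Since $\tau>0$, each condition $\nu_j\le0$ is preserved by \eqref{ric}. So \eqref{slow} forces $\nu_2,\nu_3>0$ at all times, and $c\le2k$. For $c=2k$, equation \eqref{sys} gives $\mu_3<-k$ for small $t>0$. Hence $c<2k$, and the curve starts in $\cW$ and avoids $E_2$ and $E_3$. It avoids $E_\uparrow$ by Lemma \ref{circle}. It avoids $E_\downarrow$, because otherwise \eqref{down} would make $a_{\min}/f$ unbounded.
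\end{proof}

For a point of $\cW$ whose integral curve leaves $\cW$, let $\Phi$ be the value of
$$\big((\mu_3+k)-(\mu_2+l),\ \beta-1\big)$$
at the exit point. By Lemma \ref{waz}, $\Phi$ is continuous on an open set. Assign to $E_2,E_3,E_\uparrow,E_\downarrow$ the vectors $u_E=(1,0),(-1,0),(0,1),(0,-1)$, respectively. Then $\Phi\cdot u_E>0$ whenever the exit point is in $E$, so $\Phi\ne0$. We also regard $\Phi$ as a function of $(c,s)\notin\cZ$.

\begin{lemma}\label{degree}
The set $\cZ$ lies in the interior of a rectangle $[c_0,2k-c_0]\times[-s_0,s_0]$ on whose boundary $\Phi$ has winding number $\pm1$. In particular, $\cZ$ is compact and nonempty.
\end{lemma}
\begin{proof}
By convergence to \eqref{TN}, we can choose $s_0$ such that the following holds for all $c\in(0,2k)$. For $s\ge s_0$ the curve exits, and not through $E_\downarrow$. For $s\le-s_0$ it exits, and not through $E_\uparrow$. Now let $|s|\le s_0$.

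For $c=2k$ we have $\mu_3<-k$ and $\mu_2>0$ for small $t>0$. So for $c$ close to $2k$ the curve exits, and not through $E_2$.

For $c=0$ we have $\mu\equiv p$. By Lemma \ref{waz} and its proof, either $\beta>\sqrt2$ or $a_{\min}>7(k+l)f$ at some time, or the curve converges to $P^-$. In the first case, nearby curves exit while $\mu_3>0$. In the second case, nearby curves reach $z_2>z_3$ while $\mu_3>0$. By Proposition \ref{M2}(i), they can then neither converge to $P^+$ within $\cW$ nor exit through $E_3$. By compactness in $s$, for all small $c>0$ the curve exits, and not through $E_3$.

This determines $c_0$. In cyclic order, the four sides of the rectangle avoid $E_3,E_\uparrow,E_2,E_\downarrow$, and so do small neighborhoods of the sides. Take a partition of unity $\phi_E$ on the boundary subordinate to these neighborhoods. Then $G=\sum\phi_Eu_E$ has winding number $\pm1$. If the exit point is in $E$, then $\phi_E=0$, so $G\cdot u_E\le0<\Phi\cdot u_E$. Hence $\Phi$ is homotopic to $-G$ in $\R^2\setminus\{0\}$.
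\end{proof}

\subsection{Uniqueness}
Put $w_j=1/z_j$, and regard $\tau$ as a function of $(w,\mu)$ by \eqref{con}. Then \eqref{sys} becomes
$$dw/d\rho=-6w+24\,\partial_\mu\tau,\qquad d\mu/d\rho=-24\,\partial_w\tau.$$
For a solution $(\delta w,\delta\mu)$ of the linearized system, put $Q=e^{6\rho}\,\delta w\cdot\delta\mu$. Then
\begin{equation}\label{Q}
dQ/d\rho=24e^{6\rho}\big(\partial_\mu^2\tau(\delta\mu,\delta\mu)-\partial_w^2\tau(\delta w,\delta w)\big).
\end{equation}

\begin{lemma}\label{convex}
Let $0<c<2k$. Along $\gamma^2_{c,s}$, until it leaves $\cW$, the form $\partial_\mu^2\tau$ is positive definite and $\partial_w^2\tau$ is negative definite.
\end{lemma}
\begin{proof}
For fixed $w$, the vector $y$ is an invertible affine function of $\mu$, and $T=\sqrt{(|y|^2+U)/3}$ with $U>0$. This proves the first claim.

For the second, put $\kappa_j=e_j/(\tau z_j)>0$. We show that $\kappa_j<18$. By \eqref{exp} and \eqref{tau0}, $\kappa_1+\kappa_3\to12$ and $\kappa_2\to\frac65$ as $t\to0$. By \eqref{sys} and \eqref{tau},
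$$\frac{\kappa_j'}{\kappa_j}=\Big(2+\frac{12}{\kappa_j}\Big)\frac{\mu_j}{z_j}+12z_j-\frac92T+\frac32\Sigma-\frac12\sum_m\kappa_mz_m.$$
At $\kappa_j=18$ this is at most $\frac83\sqrt{2z_iz_m}-3(z_i+z_m)<0$. So $\kappa_j<18$.

Write $\delta w_j=u_jw_j$ and $\bar u=\sum z_ju_j/T$. Differentiating \eqref{con} in $w$ gives $\delta\tau=\tau\bar u-\sum e_ju_j/(3T)$. Differentiating again gives
$$-6T\,\partial_w^2\tau(\delta w,\delta w)=2\textstyle\sum e_ju_j^2+12\tau\sum z_ju_j^2+6(\delta\tau)^2-12T\bar u\,\delta\tau.$$
Since $\Sigma\le T$, we have $\sum z_ju_j^2-T\bar u^2\ge\sum z_j(u_j-\bar u)^2$. So the right side is at least
$$\tau\textstyle\sum z_j\big(2\kappa_ju_j^2+4\kappa_ju_j\bar u+12(u_j-\bar u)^2\big).$$
Each bracket is a quadratic form in $(u_j,\bar u)$ with positive trace and determinant $4\kappa_j(18-\kappa_j)>0$.
\end{proof}

By Lemma \ref{cone}, the stable manifold $W^s$ of $P^+$ has codimension two. We co-orient it by orienting the unstable plane $E^u$. The stable eigenvalue $\lambda_2>-3$ is simple, and the other three stable eigenvalues are less than $-3$. Let $\mathbf e$ be the $\lambda_2$-eigenvector with the signs \eqref{slow}. Every curve with parameters in $\cZ$ approaches $P^+$ along the ray $P^++\R_{>0}\mathbf e$.

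\begin{lemma}\label{trans}
At each point of $\cZ$, the map $(c,s)\mapsto\gamma^2_{c,s}(\rho)$ is transverse to $W^s$. The intersection sign is the same at all points of $\cZ$.
\end{lemma}
\begin{proof}
Let $J_c,J_s,J_\rho$ be the partial derivatives of $\gamma^2_{c,s}(\rho)$. They solve the linearized system. The functions $\mu$, $h^{-1/2}w_1$, $h^{1/2}w_2$ and $h^{-1/2}w_3$ are analytic in $(h,c,s)$ near $h=0$, and $h^{1/2}w_2\to1/l$. As $h\to0$, only $J_c$ has a nonzero limit of $\delta\mu_1$, and only $J_\rho$ has a nonzero limit of $\delta\log w_2$. Also $J_s\neq0$, since it changes $\beta_2$. So the three are linearly independent.

For any combination of them, $Q=O(h)\to0$ as $\rho\to-\infty$. By \eqref{Q} and Lemma \ref{convex}, $Q$ is therefore positive and increasing for every nonzero combination, until the curve leaves $\cW$.

Let $(c,s)\in\cZ$. The linearized solutions tangent to $W^s$ form a four-dimensional space. Those that are $o(e^{-3\rho})$ form a hyperplane in it. This hyperplane does not contain $J_\rho$, since $|J_\rho|\asymp e^{\lambda_2\rho}$. Suppose that a nonzero combination of $J_c$ and $J_s$ is tangent to $W^s$. After subtracting a multiple of $J_\rho$ it is $o(e^{-3\rho})$, so $Q\to0$ as $\rho\to\infty$. This contradiction proves transversality.

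The map $\Pi(\delta w,\delta\mu)=\delta w+\delta\mu$ is injective on every subspace on which $\delta w\cdot\delta\mu\ge0$. So $\det(\Pi J_c,\Pi J_s,\Pi J_\rho)$ has a fixed sign on the connected set of $(c,s,\rho)$ with $\rho$ less than the exit time. At a point of $\cZ$, let $\rho\to\infty$. By transversality the oriented plane $\langle J_c,J_s\rangle$ tends to $E^u$, oriented according to the intersection sign. Also $J_\rho/|J_\rho|\to-\mathbf e/|\mathbf e|$. In the limit $\delta w\cdot\delta\mu\geq0$ on $E^u\oplus\R\mathbf e$, so $\Pi$ is injective there too. Hence the fixed sign of the determinant determines the intersection sign.
\end{proof}

\begin{proposition}\label{unique}
The set $\cZ$ consists of one point.
\end{proposition}
\begin{proof}
A curve that passes close to $P^+$, off its local stable manifold, later follows the unstable manifold into the region $F<F(P^+)$. By \eqref{F} it cannot converge to $P^+$. So $W^s$ is embedded near $P^+$, and $\cZ$ is finite by Lemma \ref{trans}.

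We claim that $\Phi$ has the same winding number $d$ around every point of $\cZ$. Take late points on two of the corresponding curves. They lie on the same side of the strong stable manifold, which is a hypersurface in the local stable manifold. Join them by a path on that side. Under the flow, this path approaches $P^+$ uniformly along the ray $P^++\R_{>0}\mathbf e$.

The set $\cW$ contains the points near $P^+$ of a small cone about this ray. Indeed, \eqref{slow} gives the conditions on $\tau$ and $\mu$. The other three inequalities in \eqref{W} hold strictly at $P^+$, by Lemma \ref{circle} and the derivative estimates in Lemma \ref{waz}. So a late image of the path lies in $\cW\cap W^s$.

Small oriented circles normal to $W^s$ along this path give a homotopy in $\cW\setminus W^s$, where $\Phi$ is defined by Lemma \ref{Z}. By Lemma \ref{trans}, its two ends can be taken to be the images of small, equally oriented circles around the two parameters. This proves the claim. Lemma \ref{degree} now gives $|\cZ|\,d=\pm1$, so $|\cZ|=1$.
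\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{ends}, the metrics in question are the AC curves $\gamma^i_{c,s}$. For $c=0$ there is exactly one on each $M_i$, by \cite{Chi25} and Lemma \ref{order}, and it converges to $P^\varepsilon$. For $c\ne0$ there is none on $M_1$ or $M_3$, by Proposition \ref{M13}. On $M_2$ there is exactly one, and it converges to $P^+$, by Lemma \ref{Z} and Proposition \ref{unique}. Its holonomy is given by Proposition \ref{hol}.
\end{proof}

\section{Existence of ALC metrics}\label{sec6}
\begin{lemma}\label{small}
Locally uniformly in $c$, the metric $\gamma^i_{c,s}$ is incomplete for $s\gg0$, and is complete of type $K_0$ for $s\ll0$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{TN} and Lemma \ref{circle}.

For the second, rescale so that $s=-1$, $\alpha\to0$ and $b=O(\alpha)$, and use Chi's coordinates. The limiting Taub--NUT curve tends to the critical point $Q_0$ at which $L_i/H=\frac12$, $Z_j/H=Z_m/H=\frac14$, and all other coordinates vanish. Put $D_0=\omega\tau$ and $D_j=Z_j\nu_j^\varepsilon$ for $j=1,2,3$. The vector $D/H$ is polynomial in Chi's coordinates, and it vanishes exactly on the $\spin(7)$ locus of chirality $\varepsilon$. By \eqref{tau} and \eqref{ric},
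$$\dot D_j+HD_j=(4Z_j+2\varepsilon Y_j)D_j-6Z_jD_0,\qquad \dot D_0+HD_0=\textstyle\sum Z_j(2D_j-3D_0).$$
At $Q_0$ and in the time $\eta$, the resulting linear system for $D/H$ has eigenvalues $\frac12,-\frac12,-\frac12,-1$, while $Z_i/H$ grows at rate $1$.

Fix a norm and a small neighborhood of $Q_0$ in which $|D/H|$ grows at rate at most $0.6$ and $Z_i/H$ at rate at least $0.9$. Our curves enter it with $Z_i/H\asymp\alpha$ and $D/H=O(\alpha)$. So they leave it after a time that tends to infinity, and with $D/H=O(\alpha^{1/3})$. The exit points therefore accumulate only on the unstable manifold of $Q_0$ within the $\spin(7)$ locus.

Within that locus the eigenvalues at $Q_0$ are $1,-1,-\frac12$. The unstable branch with $Z_i>0$ is the Bryant--Salamon $G_2$ metric, which converges to the sink $K_0$ (see \cite[Section 4.3]{Chi25}). Hence so do our curves for small $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
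Let $s_i(c)$ be the infimum of those $s$ for which $\gamma^i_{c,s}$ is not complete of type $K_0$. By Lemma \ref{small} it is finite and lower semicontinuous in $c$. Type $K_0$ and incompleteness are both open conditions. So the endpoint $\gamma^i_{c,s_i(c)}$ is complete and not of type $K_0$. By Proposition \ref{ends}, it is AC or of type $K_j$ with $j\ge1$.

On an end of type $K_j$ with $j\geq1$, all entries of $z$ tend to infinity, $y_m/T\to\frac23$ for all $m$, and $z_j/z_m\to2$ for $m\neq j$. Then \eqref{U} gives
$$\nu_j^\pm\to\tfrac4{\sqrt{10}}-2<0,\qquad \nu_m^\pm\to\tfrac8{\sqrt{10}}-2>0\quad(m\ne j).$$
Such an end is impossible for $c=0$, and also for a curve that stays in $\cR$. In $\cI_3$ it must be $K_3$, and in $\cS\cup\cI_2$ it must be $K_2$.

So the endpoint is AC for $c=0$. For $c\ne0$ it is not AC, with at most one exception on $M_2$, by Theorem \ref{thm1}. By Proposition \ref{M13}, the endpoint on $M_1$ has type $K_3$ for $c>0$ and type $K_2$ for $c<0$, and $K_1$ never occurs on $M_1$. The mirror statement holds on $M_3$. By Proposition \ref{M2}, the endpoint on $M_2$ has type $K_1$ for $c<0$ and type $K_3$ for $c\ge2k+l$.

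It remains to find $K_2$ on $M_2$. By Lemma \ref{order} and the openness of incompleteness, $s_2$ is also upper semicontinuous at $0$. So $s_2(c)\to s_2(0)$ as $c\to0$. Since $z_2>z_3$ at $P^-$, for small $c>0$ the endpoint curve reaches $z_2>z_3$ while $\mu$ stays close to $p$. Until then $\nu$ has signs $(-,+,+)$, so the curve is still in $\cR$, by Proposition \ref{M2}(ii). It must leave $\cR$, and by Proposition \ref{M2} it does so into $\cI_2$. Hence it has type $K_2$.

The remaining claims follow from Theorem \ref{thm1} and Propositions \ref{hol} and \ref{ends}.
\end{proof}

We close with what remains open. For $c=0$, Lemma \ref{order} shows that $\gamma^i_{c,s}$ is complete only if $s\le s_i(c)$. We have not proved this for $c\ne0$, nor that the point of $\cZ$ lies on the graph of $s_2$. A proof would turn Theorem \ref{thm2} into a parametrization of all complete invariant Ricci-flat metrics on the three orbifolds.

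\begin{thebibliography}{CMS96}
\bibitem[B\"oh99]{Bohm} C. B\"ohm, \emph{Non-compact cohomogeneity one Einstein manifolds}, Bull. Soc. Math. France 127 (1999), 135--177.
\bibitem[Bor93]{Bor} J. Borzellino, \emph{Orbifolds of maximal diameter}, Indiana Univ. Math. J. 42 (1993), 37--53.
\bibitem[BS89]{BS} R. Bryant and S. Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. 58 (1989), 829--850.
\bibitem[CMS96]{CMS} F. M. Cabrera, M. D. Monar and A. F. Swann, \emph{Classification of $G_2$-structures}, J. London Math. Soc. 53 (1996), 407--416.
\bibitem[Chi19]{Chi19} H. Chi, \emph{Invariant Ricci-flat metrics of cohomogeneity one with Wallach spaces as principal orbits}, arXiv:1903.01643.
\bibitem[Chi22]{Chi22} H. Chi, \emph{$\spin(7)$ metrics of cohomogeneity one with Aloff--Wallach spaces as principal orbits}, arXiv:2101.09676.
\bibitem[Chi25]{Chi25} H. Chi, \emph{Cohomogeneity one $\spin(7)$ metrics with generic Aloff--Wallach spaces as principal orbits}, arXiv:2512.21267.
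\bibitem[CSF26]{CSF} H. Chi and E. Sol\'e-Farr\'e, \emph{Gauge theory on cohomogeneity one $\spin(7)$-manifolds from Aloff--Wallach spaces}, arXiv:2610.27686.
\bibitem[CL55]{CL} E. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.
\bibitem[DW05]{DW} A. Dancer and M. Wang, \emph{Superpotentials and the cohomogeneity one Einstein equations}, Comm. Math. Phys. 260 (2005), 75--115.
\bibitem[EW00]{EW} J.-H. Eschenburg and M. Wang, \emph{The initial value problem for cohomogeneity one Einstein metrics}, J. Geom. Anal. 10 (2000), 109--137.
\bibitem[Har64]{Har} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.
\bibitem[KV93]{KV} O. Kowalski and Z. Vl\'a\v sek, \emph{Homogeneous Einstein metrics on Aloff--Wallach spaces}, Differential Geom. Appl. 3 (1993), 157--167.
\bibitem[Leh22]{Leh} F. Lehmann, \emph{Geometric transitions with $\spin(7)$ holonomy via a dynamical system}, arXiv:2012.11758.
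\bibitem[Rei11]{Rei} F. Reidegeld, \emph{Exceptional holonomy and Einstein metrics constructed from Aloff--Wallach spaces}, arXiv:1004.4788.
\bibitem[Smi95]{Smith} H. L. Smith, \emph{Monotone Dynamical Systems}, Amer. Math. Soc., 1995.
\end{thebibliography}
\end{document}
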